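\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example*}{Example}

\def\C{\mathbb{C}}
\def\Pj{\mathbb{P}}
\def\PP{\mathbf{p}}
\def\QQ{\mathbf{q}}
\def\RR{\mathbf{r}}
\def\SS{\mathbf{s}}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{The degree of the area polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The areas of the triangles in a triangulated parallelogram satisfy one irreducible polynomial relation. We determine its degree for every triangulation: it counts certain orientations of the edges. A similar formula holds for trapezoids. The proof rests on two geometric facts. A triangulated triangle has exactly as many complex drawings with given positive areas as it has Schnyder woods, and a general drawing of a triangulated quadrilateral without separating triangles is determined by its boundary and its areas.

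We also prove a sharp archimedean counterpart of the integrality theorems of Abrams and Pommersheim. It bounds every coefficient of the area polynomial.
\end{abstract}

\section{Introduction}

We compute the degree of the relation among the areas in a triangulated parallelogram, and we bound its coefficients. A \emph{triangulation} $T$ is an oriented simplicial complex homeomorphic to a disk, with three or four boundary vertices, called \emph{corners}. A \emph{drawing} of $T$ is any map from its vertices to $\C^2$. It gives each triangle a signed complex area.

Suppose $T$ has corners $\PP,\QQ,\RR,\SS$ and $n$ triangles. The area vectors of the drawings with parallelogram boundary are dense in an irreducible hypersurface \cite{AP14}, whose equation is the homogeneous \emph{area polynomial} $p_T(A_1,\dots,A_n)$. Drawings with $\PP\QQ$ parallel to $\SS\RR$ give in the same way a polynomial $z_T(U,B_1,\dots,B_n)$, where $U$ is the area of $\PP\SS\QQ$. Abrams and Pommersheim \cite{AP23} proved that, up to sign, $p_T$ is monic in every variable and $z_T$ is monic in $U$.

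Call $T$ \emph{reduced} if every $3$-cycle of edges bounds a single triangle of $T$. Erasing whatever lies inside $3$-cycles turns any $T$ into a reduced triangulation. The polynomials of $T$ are obtained from those of the reduced one by substituting sums of variables for variables, so the degrees are the same. If no interior vertex survives, both polynomials are linear. The first theorem covers all remaining cases.

\begin{thm}\label{degree}
Let $T$ be a reduced triangulation of $\PP\QQ\RR\SS$ with at least one interior vertex, and let $\PP\QQ v$ be the triangle on the side $\PP\QQ$.
\begin{enumerate}
\item[(a)] The degree of $p_T$ is the number of ways to direct the interior edges other than $\PP v$ and $\QQ v$ so that no edge leaves $\PP$, $\QQ$ or $v$, and exactly three edges leave every other interior vertex.
\item[(b)] The degree of $z_T$ is the number of ways to direct all the interior edges so that no edge leaves $\PP$ or $\SS$, and exactly three edges leave every interior vertex.
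\end{enumerate}
\end{thm}

Bounds on $\deg p_T$ were first given by Kantor and Maydanskiy \cite{KM}. The paper \cite{AP14} develops an algorithm that yields a lower bound, and conjectures the exact degree for one family of exponential growth. We deduce that conjecture in Section \ref{sec:deg}.

The orientations come from a count of drawings. When $T$ has three corners, let $N(T)$ be the number of ways to direct its interior edges so that exactly three leave each interior vertex. These orientations are in bijection with the \emph{Schnyder woods} of $T$ \cite{Sch,FO}. Call a list of numbers \emph{zero-sum free} if no nonempty sublist has sum $0$. Lists of positive numbers qualify, as do general lists of complex numbers.

\begin{thm}\label{count}
Let $T$ have three corners, and let $(a_\Delta)$ be a zero-sum free list indexed by its triangles. Fix the corners at the vertices of a triangle of area $\sum a_\Delta$. Then there are exactly $N(T)$ drawings with areas $(a_\Delta)$, counted with multiplicity.
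\end{thm}

Frolov \cite{Fr} proved that the number of drawings with given positive areas is finite. For general areas, Borcea and Streinu \cite{BS} bounded it by a Catalan number, and Southgate \cite{So} gave a linear bound for bipyramids. By \cite{FZ}, the largest value of $N(T)$ on $m$ vertices lies asymptotically between $2.37^m$ and $3.56^m$. The closest exact count we know concerns tilings by rectangles, where Abrams and Kenyon \cite{AK} found acyclic orientations.

To pass from the number of drawings to the degree of an irreducible polynomial, one must know how many drawings share an area vector. Below, \emph{general} means belonging to a suitable nonempty Zariski open set.

\begin{thm}\label{unique}
Let $T$ be a reduced triangulation with four corners. Fix the corners at the vertices of a quadrilateral $\Omega$ of nonzero area, no three of them collinear. Then a general drawing is the only drawing with its areas.
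\end{thm}

This is an analogue for areas of the global rigidity of braced triangulations \cite{JT}. Our last theorem concerns the size of the roots. Monicity of $p_T$ gives $|a_i|\le\max_{j\ne i}|a_j|$ at each of its zeros, for every nonarchimedean absolute value. For the ordinary absolute value we have the following.

\begin{thm}\label{arch}
Let $T$ be any triangulation with four corners.
\begin{enumerate}
\item[(a)] If $p_T(a_1,\dots,a_n)=0$, then $\sqrt{|a_i|}\le\sum_{j\ne i}\sqrt{|a_j|}$ for every $i$.
\item[(b)] If $z_T(u,b_1,\dots,b_n)=0$, then $\sqrt{|2u+\sum_j b_j|}\le\sum_j\sqrt{|b_j|}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{coeff}
If $d=\deg p_T$, the coefficient of $A_1^{\alpha_1}\cdots A_n^{\alpha_n}$ in $p_T$ has absolute value at most $\bigl(d^d/\prod\alpha_i^{\alpha_i}\bigr)^2$, where $0^0=1$.
\end{cor}

\begin{remark}
The positivity conjecture \cite[Conjecture 4]{AP22} predicts the bound $d!/\prod\alpha_i!$. This multinomial coefficient agrees with $d^d/\prod\alpha_i^{\alpha_i}$ up to a factor of at most $(d+1)^{n-1}$, so Corollary \ref{coeff} gives roughly the square of the conjectured bound. We do not prove the conjecture itself.
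\end{remark}

Our main device is to lift a drawing to three dimensions, as in the Heisenberg group. This replaces one equation per triangle by one bilinear equation per edge, and B\'ezout's theorem becomes exact. The reading of multihomogeneous B\'ezout numbers as orientation counts is known from rigidity theory \cite{BES}. Our treatment of solutions at infinity adapts a lemma of Frolov \cite{Fr} and is related to the bubbles of \cite{APenc}. Section \ref{sec:map} uses Monsky's coloring \cite{Mo}.

\section{Drawings of Triangles}\label{sec:tri}

In this section we set up the edge equations and prove Theorem \ref{count}. From now on, areas are doubled: the area of $uvw$ is $[u,v,w]=\det(v-u,w-u)$. We write $k$ for the number of interior vertices. With $c$ corners, $T$ has $2k+c-2$ triangles and $3k+c-3$ interior edges.

Given numbers $a_\Delta$, choose $\omega_{uv}=-\omega_{vu}$ on the edges so that
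$$\omega_{uv}+\omega_{vw}+\omega_{wu}=a_{uvw}$$
for every oriented triangle. This is possible because $H^2(T)=0$. Since also $H^1(T)=0$, a drawing $v\mapsto(x_v,y_v)$ has areas $(a_\Delta)$ exactly when there are \emph{heights} $h_v$ with
$$x_uy_v-x_vy_u+h_v-h_u=\omega_{uv}$$
on every edge. We set one height equal to $0$. Eliminating the others along a spanning tree gives back the ideal of the area equations, so the two systems have the same solutions with the same multiplicities.

Now regard each vertex as a point $[x_v:y_v:h_v:t_v]\in\Pj^3$. The equations become bilinear:
\begin{equation}\label{edge}
x_uy_v-x_vy_u+t_uh_v-t_vh_u=\omega_{uv}\,t_ut_v .
\end{equation}
Call $v$ \emph{finite} if $t_v\ne0$, in which case we take $t_v=1$. For an infinite vertex put
$$L_v=\{(x,y)\in\C^2: xy_v-yx_v+h_v=0\}.$$
Equation \eqref{edge} says that every finite neighbor of $v$ lies on $L_v$, which is then a line. If two adjacent infinite vertices both have finite neighbors, it says that their lines are parallel.

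\begin{lem}\label{line}
Suppose \eqref{edge} holds on every edge with an infinite end. Let $G$ be a component of the graph induced on the finite vertices. Assume that $G$ contains either all the corners or exactly two consecutive corners. Let $F$ be a face of the plane graph $G$ that contains a vertex of $T$. Then all edges $uv$ running from $G$ into $F$ give the same line $L_v$, and this line contains every vertex on the boundary of $F$.
\end{lem}

\begin{proof}
Since $G$ is connected, the boundary of $F$ is one closed walk. List the edges from $G$ into $F$ in their cyclic order along this walk. Each has one infinite end. No triangle in $F$ has all three vertices in $G$, so every vertex of the walk is an end of a listed edge.

Two consecutive edges of the list are sides of a triangle of $T$. The only exception is the pair of boundary edges of $T$ that appears when $F$ is unbounded. If consecutive edges share their infinite end, they give the same line. If they share their finite end, they give parallel lines through a common point, hence again the same line.
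\end{proof}

A closed walk drawn on a line has $\sum(x_uy_v-x_vy_u)=0$. If \eqref{edge} holds along the boundary of $F$, adding these equations therefore gives
\begin{equation}\label{zero}
\sum a_\Delta=0,
\end{equation}
where $\Delta$ runs over the triangles in $F$ if $F$ is bounded, and over the triangles outside $F$ otherwise.

We use B\'ezout's theorem in the following form \cite[Chapter 8]{Fu}. If $m$ multihomogeneous equations on a product of projective spaces of dimension $m$ have finitely many solutions, then the number of solutions, with multiplicity, is the product of their divisor classes. Finiteness holds whenever all solutions lie in one affine chart, since the solution set is projective.

\begin{proof}[Proof of Theorem \ref{count}]
The three boundary equations determine the heights of the corners. They are consistent because the boundary has area $\sum a_\Delta$. What remains is a system of $3k$ equations \eqref{edge} on $(\Pj^3)^k$.

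Suppose a solution has an infinite vertex. Apply Lemma \ref{line} to the component $G$ containing the corners and the face containing that vertex. Then \eqref{zero} contradicts the hypothesis. So all solutions are finite, and B\'ezout's theorem applies.

Let $H_v$ be the hyperplane class of the factor belonging to $v$, with $H_v=0$ for a corner. The number of solutions is the coefficient of $\prod_{v\text{ interior}}H_v^3$ in
$$\prod_{uv\text{ interior edge}}(H_u+H_v).$$
Choosing a term from each factor means choosing a tail for each edge, so this coefficient is $N(T)$.
\end{proof}

A triangulation is \emph{area-universal} if every list of positive areas is realized by a crossing-free straight-line drawing in the real plane.

\begin{cor}
If $N(T)$ is odd, then $T$ is area-universal.
\end{cor}

\begin{proof}
Take real corners. Nonreal solutions come in conjugate pairs of equal multiplicity, so some solution is real. Its triangles are all positively oriented, so it is crossing-free \cite[Lemma 4]{Kl}.
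\end{proof}

For instance, the bipyramid over an $m$-gon has $N(T)=m-2$. We recover Kleist's result \cite{Kl} that it is area-universal for odd $m$.

\section{The Area Map for Quadrilaterals}\label{sec:map}

Here we prove Theorem \ref{unique}, by removing one interior vertex at a time. Let $X=(\C^2)^k$ be the space of drawings with boundary $\Omega$, and let $V$ be the closure of the image of $\Area:X\to\C^{2k+2}$. By \cite[Theorem 5]{AP14}, $\dim V=2k$. Thus $V$ is a hypersurface in the affine space of vectors whose sum is the area of $\Omega$.

For an interior vertex $w$, the \emph{star} of $w$ is the union of the triangles containing it. The other triangles are called \emph{outer}. If $T$ is reduced, then $\deg w\ge4$ and the cycle of neighbors of $w$ has no chord. Moreover, a $4$-cycle that encloses a vertex has no chord on either side.

\begin{lem}\label{vertex}
A reduced $T$ with $k\ge1$ has an interior vertex $w$ of one of the following kinds:
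\begin{enumerate}
\item[(i)] $\deg w=4$, and some two opposite neighbors of $w$ have no common neighbor outside the star;
\item[(ii)] $\deg w=5$, and no two nonconsecutive neighbors of $w$ have a common neighbor outside the star.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be interior of degree $4$. If both pairs of opposite neighbors have common neighbors outside the star, then by planarity these are a single vertex $u$. The four $3$-cycles through $u$ and two consecutive neighbors of $w$ bound triangles. With the star they form a sphere inside the disk $T$, which is impossible. So $w$ satisfies (i).

Now assume all interior degrees are at least $5$. Among the $4$-cycles that enclose a vertex, choose one, $\Gamma$, enclosing a minimal region. As $\Gamma$ has no chord, Euler's formula gives $\sum(6-\deg w)\ge2$ over the enclosed vertices. So some enclosed $w$ has degree $5$.

Suppose nonconsecutive neighbors $v,v'$ of $w$ have a common neighbor $u$ outside the star. The $4$-cycle $vwv'u$ encloses a neighbor of $w$, so by minimality $u$ lies strictly outside $\Gamma$. Then $v$ and $v'$ are opposite vertices of $\Gamma$. The path $vwv'$ cuts the region into two smaller quadrilaterals, which enclose no vertices. This forces $\deg w\le4$, a contradiction.
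\end{proof}

The next two lemmas use Monsky's coloring \cite{Mo}. Over a field with a nonarchimedean absolute value, give $(x,y)$ the color
\begin{align*}
A&\quad\text{if }|x|\ge1\text{ and }|x|>|y|,\\
B&\quad\text{if }|y|\ge1\text{ and }|y|\ge|x|,\\
C&\quad\text{if }|x|<1\text{ and }|y|<1.
\end{align*}
A triangle showing all three colors has area of absolute value at least $1$. Every other triangle has an even number of $AC$ edges. Hence the boundary of a mod $2$ chain of triangles, all with areas of absolute value less than $1$, has an even number of $AC$ edges.

Let $E$ be the space of vectors in $\C^{2k+2}$ that are supported on the star of $w$ and have sum $0$.

\begin{lem}\label{dominant}
If $T$ is reduced and $w$ is an interior vertex of degree $4$, then the areas of the outer triangles are algebraically independent functions on $X$.
\end{lem}

\begin{proof}
Otherwise $V$ is a component of a hypersurface defined by the outer areas alone, so $V$ is invariant under translation by $E$.

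Join a new vertex to the four corners. The result is a triangulated sphere without separating triangles, and so is $4$-connected. By Menger's theorem, $T$ contains paths from $w$ to the four corners that are disjoint except at $w$. They cut $T$ into four sectors. Draw each path, apart from $w$, at its corner, and draw each vertex inside a sector at one of the two corners of that sector. All outer triangles then have area $0$. Translating by $E$, we find a point of $V$ with a single nonzero coordinate, belonging to a triangle $\Delta$.

This point is a limit of area vectors along a curve. So there is a drawing over $\C((\epsilon))$ with boundary $\Omega$ in which all areas except that of $\Delta$ have absolute value less than $1$. Choose complex affine coordinates placing one corner at $(0,0)$ and the next at $(1,0)$. The boundary is colored $CABB$, so $\Delta$ shows all three colors. Its vertex of color $C$ tends to the chosen corner as $\epsilon\to0$. This holds for each of the four corners, but $\Delta$ has only three vertices.
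\end{proof}

\begin{lem}\label{pentagon}
Let $w$ have neighbors $v_1,\dots,v_5$ in cyclic order, and put $c_i=[v_{i-1},v_i,v_{i+1}]$. Let $Z$ be an irreducible curve of drawings of $T-w$, with boundary $\Omega$, along which all outer areas are constant. If no $c_i$ is constant on $Z$, then $1,c_1,\dots,c_5$ span a space of functions of dimension at least $4$.
\end{lem}

\begin{proof}
We first show that no three consecutive $c_i$ have a pole at the same place of $Z$. Suppose $|c_5|,|c_1|,|c_2|>1$ at some place. The outer triangles, together with two triangles filling $\Omega$, form a chain whose boundary is the pentagon. Their areas are constant, so have absolute value at most $1$.

Take affine coordinates in which $v_1=(0,0)$, $v_2=(1,0)$ and $v_5=(0,1)$, and write $v_i=(x_i,y_i)$. Then $y_3=c_2/c_1$. Let $\beta$ be one of $1,y_3$ with the smaller absolute value, and color each point according to $(x,y/\beta)$. In these last coordinates all areas have been divided by $\beta c_1\in\{c_1,c_2\}$. So the pentagon has an even number of $AC$ edges.

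The vertices $v_1,v_2,v_5$ have colors $C,A,B$, and $v_3$ does not have color $C$. Hence $v_3$ has color $A$ and $v_4$ has color $C$. In particular $|x_3|\ge1$ and $|y_4|<1$. The mirror argument, with $c_5$ in place of $c_2$, gives $|y_4|\ge1$. This is a contradiction.

Now let $W$ be the span of $1,c_1,\dots,c_5$, and suppose $\dim W\le3$. Consider any place where some $c_i$ has a pole. The subspace $W_0\subsetneq W$ of functions regular there contains $1$ and at least one $c_j$. So $W_0$ has dimension $2$ and codimension $1$. It follows that all poles of the $c_i$ at this place have the same order.

The area $\sigma$ of the pentagon is constant on $Z$. The Pl\"ucker relation for five points is the M\"obius--Gauss identity
$$\sigma^2-\sigma\sum_i c_i+\sum_i c_ic_{i+1}=0 .$$
If $c_1$ and $c_2$ both had poles at our place, then $c_5$ and $c_3$ would not, and $c_1c_2$ would be the unique term with a pole of highest order. Thus no two consecutive $c_i$ have poles there. We conclude that at any place at most two of the $c_i$ have poles.

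But then at least three of the $c_i$ lie in the two-dimensional space $W_0$. They are nonconstant affine functions of one another, so they share a pole at some other place. This contradicts the previous paragraph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
We use induction on $k$, the case $k=0$ being trivial. Suppose that $\Area:X\to V$ has degree greater than $1$. Then the set of pairs $(\rho,\rho')$ with equal areas has an irreducible component $Y$ of dimension $2k$ that dominates both factors and is not the diagonal.

Choose $w$ as in Lemma \ref{vertex}, with neighbors $v_i$. Let $X^\circ$ be the space of drawings of $T-w$ with boundary $\Omega$, and let $\Area^\circ$ be the map on $X^\circ$ recording the outer areas.

In case (i), $\Area^\circ$ is dominant by Lemma \ref{dominant}. In case (ii), replace the edge $wv_i$ by $v_{i-1}v_{i+1}$. The new triangulation is reduced by the choice of $w$, and in it $w$ has degree $4$. So Lemma \ref{dominant} shows that
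$$(\Area^\circ,c_i):X^\circ\to\C^{2k-2}$$
is dominant for each $i$. Hence $\Area^\circ$ is dominant here too. Its general fiber is a curve, and no $c_i$ is constant on any component of that curve.

In both cases, dominance implies that the tangent space $T_aV$ at a general point $a$ does not contain $E$. Otherwise the projection of $V$ to the outer areas would have rank $2k-\dim E$, one less than the number of outer triangles.

Identify $E$ with the functions $f$ on the neighbors of $w$, modulo constants, by $f\mapsto(f(v_{i+1})-f(v_i))_i$. Moving $w$ in a general drawing $\rho$ changes the area vector by an arbitrary element of the plane $\Pi(\rho)\subset E$ spanned by the coordinate functions $x$ and $y$. For general $(\rho,\rho')\in Y$ with area vector $a$, both $\Pi(\rho)$ and $\Pi(\rho')$ therefore lie in $E\cap T_aV$. This space has dimension $\deg w-2$. We claim that
\begin{equation}\label{planes}
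\Pi(\rho)=\Pi(\rho').
\end{equation}

This is immediate if $\deg w=4$. Suppose $\deg w=5$ and \eqref{planes} fails. Then the two planes meet in a line, so the bivectors $\pi=x\wedge y$ and $\pi'=x'\wedge y'$ in $\bigwedge^2E$ satisfy $\pi\wedge\pi'=0$.

Let $Y^\circ$ be the closure of the image of $Y$ in $X^\circ\times X^\circ$. Given the other vertices of both drawings, the two positions of $w$ range over an affine space of dimension $\dim(\Pi(\rho)\cap\Pi(\rho'))=1$. So $\dim Y^\circ\ge2k-1$. There are $2k-3$ outer areas, so over a general value of them $Y^\circ$ has a fiber of dimension at least $2$. That fiber must contain a product $Z\times Z'$ of two components of the curve on which $\Area^\circ$ takes this value.

Thus $\pi\wedge\pi'=0$ on all of $Z\times Z'$. The $c_i$ and the area of the pentagon, which is a nonzero constant, are linear functions of $\pi$. By Lemma \ref{pentagon}, the values of $\pi$ on $Z$ span a subspace of dimension at least $4$, and so do the values of $\pi'$ on $Z'$. Two such subspaces cannot be orthogonal for the nondegenerate wedge pairing on the six-dimensional space $\bigwedge^2E$. This proves \eqref{planes}.

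By \eqref{planes}, $\rho'$ and $\rho$ differ on the neighbors of $w$ by an affine map. Its determinant is $1$, since the star has the same nonzero area in both drawings. Delete $w$ and fill the hole with diagonals: in case (i) the one joining the two given neighbors, and in case (ii) the two from $v_1$. By the choice of $w$ the result is a reduced triangulation, on which $\rho$ and $\rho'$ have equal areas. By induction they agree away from $w$. The areas in the star then determine $w$, so $\rho=\rho'$. This contradicts the choice of $Y$.
\end{proof}

\section{Degrees for Parallelograms and Trapezoids}\label{sec:deg}

We now prove Theorem \ref{degree}. In each part we count drawings up to area-preserving affine maps, once through the polynomial and once through the edge equations. Note that no interior edge joins two corners.

\begin{proof}[Proof of (a)]
Let $\Delta_0$ be the triangle on the side $\RR\SS$, and prescribe general areas $a_\Delta$ for all $\Delta\ne\Delta_0$. Since $p_T$ is monic, there are $\deg p_T$ ways to complete these to a zero of $p_T$. By Theorem \ref{unique}, each comes from exactly one class of parallelogram drawings. These solutions are simple, because they form a general fiber of a dominant map in characteristic $0$.

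For the second count, normalize
$$\PP=(0,0),\quad \QQ=(1,0),\quad v=(0,a_{\PP\QQ v}),\quad \SS=(\xi,\eta),\quad \RR=(\xi+1,\eta).$$
The prescribed areas are expressed by the equations \eqref{edge} on all edges except $\RR\SS$. Put $h_\PP=0$. The edges of $\PP\QQ v$ fix $h_\QQ$ and $h_v$, and the edges $\PP\SS$ and $\QQ\RR$ fix $h_\SS$ and $h_\RR$. After homogenizing, $\SS$ and $\RR$ become the points
$$[\xi:\eta:\omega_{\PP\SS}\tau:\tau]\quad\text{and}\quad[\xi+\tau:\eta:(\omega_{\QQ\RR}+h_\QQ)\tau-\eta:\tau],$$
which depend linearly on $[\xi:\eta:\tau]\in\Pj^2$. The interior edges other than $\PP v$ and $\QQ v$ give $3k-1$ equations on $\Pj^2\times(\Pj^3)^{k-1}$. We check that no solution has an infinite vertex. Let $G$ be the component of finite vertices containing $\PP\QQ v$.

If $\tau=0$, then $\RR$ and $\SS$ are infinite, and \eqref{edge} holds automatically on $\RR\SS$. Apply Lemma \ref{line} to the unbounded face of $G$. The vanishing sum \eqref{zero} includes $\PP\QQ v$ and omits $\Delta_0$. This is impossible for general areas.

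If $\tau\ne0$, then $G$ contains all the corners. Let $F$ be a face of $G$ containing a vertex. If $\Delta_0$ is not in $F$, then \eqref{zero} is again impossible. So $F$ contains $\Delta_0$ and is the only such face. Place all vertices inside $F$ on the line given by Lemma \ref{line}. We obtain a parallelogram drawing with areas $0$ in $F$ and $a_\Delta$ elsewhere, and $p_T$ vanishes on this vector. But $p_T$ is monic in the variable of $\PP\QQ v$, which lies outside $F$. So $p_T$ remains nonzero when the variables of $F$ are set to $0$, and it does not vanish at general values of the others.

B\'ezout's theorem now applies. With $H_\PP=H_\QQ=H_v=0$ and $H_\RR=H_\SS=H$, the number of solutions is the coefficient of $H^2\prod H_u^3$ in $\prod(H_u+H_{u'})$. Here the first product is over the interior vertices other than $v$, and the second is over the $3k-1$ edges. This coefficient counts the stated orientations, since in each of them exactly two edges leave $\{\RR,\SS\}$.
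\end{proof}

\begin{proof}[Proof of (b)]
Prescribe general areas for all triangles, with sum $\sigma$. A general trapezoid has a unique normal form
\begin{equation}\label{trap}
\PP=(0,0),\quad\QQ=(\kappa,0),\quad\RR=(\sigma-\kappa,1),\quad\SS=(0,1),
\end{equation}
and then $U=-\kappa$. Each root of $z_T$ in $U$ thus determines the boundary and, by Theorem \ref{unique}, the drawing. As $z_T$ is monic in $U$, there are $\deg z_T$ solutions, all simple.

With $h_\PP=0$, the four boundary equations are consistent and give
$$h_\QQ=\omega_{\PP\QQ},\qquad h_\SS=\omega_{\PP\SS},\qquad h_\RR=\omega_{\PP\SS}+\omega_{\SS\RR}+\sigma-\kappa .$$
Letting $\kappa$ range over $\Pj^1$, we have $3k+1$ equations on $\Pj^1\times(\Pj^3)^k$. At $\kappa=\infty$ the vertices $\QQ$ and $\RR$ are infinite, with $L_\QQ=\{y=0\}$ and $L_\RR=\{y=1\}$. Lemma \ref{line}, applied to the unbounded face of the component containing $\PP\SS$, would force $L_\QQ=L_\RR$. For finite $\kappa$, infinite vertices are excluded by \eqref{zero}. B\'ezout's theorem with $H_\PP=H_\SS=0$ and $H_\QQ=H_\RR$ gives the stated count.
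\end{proof}

\begin{example*}
For $m\ge2$, take vertices $\PP=w_0,w_1,\dots,w_m=\RR$, each joined to $\QQ$ and $\SS$. Inside the quadrilateral $w_{i-1}\QQ w_i\SS$, called block $i$, add a path $\SS u_iv_i\QQ$, and join both $u_i$ and $v_i$ to $w_{i-1}$ and $w_i$. This triangulation is reduced. It is conjectured in \cite[Section 1.2]{AP14} that its area polynomial has degree $(3m-2)2^{m-1}$.

We apply Theorem \ref{degree}(a) with $v=v_1$. For $i\ge2$, six of the seven edges inside block $i$ leave $u_i$ or $v_i$. The seventh leaves $w_{i-1}$ (two ways), $w_i$ (two ways) or $\SS$ (one way). We say that this vertex \emph{uses} the block. In block $1$ the edge $w_1v_1$ leaves $w_1$, and one more edge leaves either $w_1$ or $\SS$, in one way each. Again we say that this vertex uses the block.

For $0<i<m$ the edge $w_i\QQ$ leaves $w_i$. So among block $i$, the edge $w_i\SS$ and block $i+1$, the vertex $w_1$ must use exactly one, and each $w_i$ with $1<i<m$ must use exactly two.

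Let $j$ be the first index for which $w_j$ uses block $j+1$, with $j=m$ if there is none. Then $w_i$ uses block $i$ for $1<i<j$, and block $i+1$ for $j\le i<m$. The case $j=1$ contributes $2^{m-1}$ orientations. For each $j\ge2$ there are two choices at $w_1$, three in block $j$, and two in each of the other $m-2$ blocks. The total is
$$2^{m-1}+(m-1)\cdot6\cdot2^{m-2}=(3m-2)2^{m-1},$$
which proves the conjecture.
\end{example*}

\section{Archimedean Bounds}

We finish with Theorem \ref{arch} and Corollary \ref{coeff}. We attach to each triangle a vector in a Banach space, additive under dissection, whose norm is proportional to the square root of the absolute value of the area. The vector is a sum over edges, in the manner of the Hadwiger--Glur invariants \cite{HG}. The same cancellation of edge vectors underlies the flows used by Rudenko and Krachun on Stein's conjecture; see \cite{Kr}.

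\begin{proof}[Proof of Theorem \ref{arch}]
For a nonzero $e=(e_1,e_2)\in\C^2$, define functions of $\zeta\in\C$ by
$$\ell_e=e_1+\zeta e_2,\qquad \phi_e=e_2^2/\ell_e ,$$
and put $\phi_0=0$. Then $\phi_{-e}=-\phi_e$. For a closed polygon $P$, let $\psi_P$ be the sum of $\phi_e$ over its edge vectors.

Let $\Delta$ be a triangle with edge vectors $e,f,g$ and area $a=\det(e,f)$. If $a=0$ then $\psi_\Delta=0$. Otherwise
$$\psi_\Delta=\frac{e_2^2}{\ell_e}+\frac{f_2^2}{\ell_f}-\frac{(e_2+f_2)^2}{\ell_e+\ell_f}=-\frac{a^2}{\ell_e\ell_f\ell_g}.$$
Substitute $\theta=-\ell_e/\ell_g$. Then $1-\theta=-\ell_f/\ell_g$ and $|d\theta/d\zeta|=|a|/|\ell_g|^2$, so
$$\int_\C|\psi_\Delta|^{4/3}\,d^2\zeta=|a|^{2/3}\int_\C\frac{d^2\theta}{|\theta(1-\theta)|^{4/3}} .$$
The last integral converges, since $4/3<2<8/3$. Hence in $L^{4/3}(\C)$ we have
$$\|\psi_\Delta\|=c\sqrt{|a|}$$
for an absolute constant $c>0$.

In any drawing the interior edges cancel, so $\sum_\Delta\psi_\Delta=\psi_{\partial T}$. For a parallelogram $\psi_{\partial T}=0$, and the triangle inequality gives (a). For the trapezoid \eqref{trap}, the horizontal sides contribute nothing. So $\psi_{\partial T}$ equals $\psi$ of the triangle with edge vectors $(2\kappa-\sigma,0)$, $(\sigma-2\kappa,1)$, $(0,-1)$. Its area is $-(2U+\sigma)$, and the triangle inequality gives (b).

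The area vectors of these drawings contain Zariski open subsets of the two irreducible hypersurfaces. The inequalities therefore extend to all zeros by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coeff}]
By monicity, $p_T(a)=\pm\prod_{j=1}^d(a_1-\lambda_j)$, where the $\lambda_j$ are the roots in the first variable. Theorem \ref{arch} gives $|\lambda_j|\le(\sum_{i>1}\sqrt{|a_i|})^2$, and so
$$|p_T(a)|\le\Bigl(\sum_i\sqrt{|a_i|}\Bigr)^{2d}.$$
Set $a_i=0$ whenever $\alpha_i=0$, and apply Cauchy's estimate on the torus $|a_i|=(\alpha_i/d)^2$, where $|p_T|\le1$.
\end{proof}

\begin{example*}
The triangulation with two interior vertices in \cite[Example 2]{AP22} has
$$p_T=(A+C+E)^2-4AC-(B+D+F)^2+4DF .$$
This vanishes at $A=C=1$, $E=-4$, $B=D=F=0$, where Theorem \ref{arch}(a) holds with equality. So the inequality admits neither a constant smaller than $1$ nor an exponent larger than $1/2$.
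\end{example*}

\begin{thebibliography}{99}

\bibitem{AP14} A.~Abrams and J.~Pommersheim. Spaces of polygonal triangulations and Monsky polynomials. \emph{Discrete Comput. Geom.}, 51:132--160, 2014.

\bibitem{AP23} A.~Abrams and J.~Pommersheim. Integrality relations for polygonal dissections. arXiv preprint, January 2023.

\bibitem{KM} J.~Kantor and M.~Maydanskiy. Triangles gone wild. In \emph{MASS Selecta}. Amer. Math. Soc., 2003.

\bibitem{Sch} W.~Schnyder. Embedding planar graphs on the grid. In \emph{Proc. First ACM--SIAM Symposium on Discrete Algorithms}, 138--148, 1990.

\bibitem{FO} H.~de Fraysseix and P.~Ossona de Mendez. On topological aspects of orientations. \emph{Discrete Math.}, 229:57--72, 2001.

\bibitem{Fr} I.~Frolov. On triangulations with fixed areas. arXiv:2311.05775.

\bibitem{BS} C.~S. Borcea and I.~Streinu. Realizations of volume frameworks. In \emph{Automated Deduction in Geometry (ADG 2012)}, 110--119. Springer, 2013.

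\bibitem{So} J.~Southgate. Counting frameworks of bipyramids. arXiv:2301.04394.

\bibitem{FZ} S.~Felsner and F.~Zickfeld. On the number of planar orientations with prescribed degrees. \emph{Electron. J. Combin.}, 15:R77, 2008.

\bibitem{AK} A.~Abrams and R.~Kenyon. Fixed-energy harmonic functions. \emph{Discrete Analysis}, 2017.

\bibitem{JT} T.~Jord\'an and S.~Tanigawa. Global rigidity of triangulations with braces. \emph{J. Combin. Theory Ser. B}, 136:249--288, 2019.

\bibitem{AP22} A.~Abrams and J.~Pommersheim. Generalized dissections and Monsky's theorem. \emph{Discrete Comput. Geom.}, 67(3):947--983, 2022.

\bibitem{BES} E.~Bartzos, I.~Z. Emiris and J.~Schicho. On the multihomogeneous B\'ezout bound on the number of embeddings of minimally rigid graphs. \emph{Appl. Algebra Engrg. Comm. Comput.}, 31:325--357, 2020.

\bibitem{APenc} A.~Abrams and J.~Pommersheim. An illustrated encyclopedia of area relations. \emph{Eur. J. Math.}, 9(49), 2023.

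\bibitem{Mo} P.~Monsky. On dividing a square into triangles. \emph{Amer. Math. Monthly}, 77(2):161--164, 1970.

\bibitem{Fu} W.~Fulton. \emph{Intersection Theory}. Second edition, Springer, 1998.

\bibitem{Kl} L.~Kleist. On the area-universality of triangulations. arXiv:1808.10864.

\bibitem{HG} H.~Hadwiger and P.~Glur. Zerlegungsgleichheit ebener Polygone. \emph{Elem. Math.}, 6:97--106, 1951.

\bibitem{Kr} D.~Krachun. A proof of Stein's equidissection conjecture. arXiv:2611.20240.

\end{thebibliography}

\end{document}
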